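\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Zero-Hopf bifurcations in the R\"ossler system]{Periodic solutions, invariant tori and Shilnikov orbits near the zero-Hopf equilibria of the R\"ossler system}
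\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The R\"ossler system has two curves of zero-Hopf parameters. Near every point of the first curve, we classify the small recurrent orbits for all parameters outside an exponentially thin layer. A unique invariant torus exists on the whole region between the Neimark--Sacker surface and this layer, and no genericity condition is needed. The layer cannot be removed: we prove, without computer assistance, that Shilnikov homoclinic orbits bifurcate from every point of the curve. Near the second curve, except where it meets the first, we find all small periodic solutions and their stability.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The R\"ossler system \cite{Ro},
\begin{equation}\label{sr}
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=bx-cz+xz,
\end{equation}
is a standard example of a chaotic flow. Its origin is a \emph{zero-Hopf equilibrium}, with eigenvalues $0,\pm i\om$, along two families of parameters. Llibre \cite{Ll} studied both by first-order averaging. C\^andido, Novaes and Valls \cite{CNV} went to higher order, and Zeng and Yu \cite{ZY} used normal forms. Recently, Llibre and Szumi\'nski \cite{LS} applied first-order averaging to the classical form of the system. Resonances of the periodic orbits were studied in \cite{AFGR}, and chaos far from these families was proved with computer assistance in \cite{Zg}.

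We improve the results of \cite{CNV} for both families.

\smallskip
\noindent{\bf Case A}: $(a,b,c)=(\bar a,1,\bar a)$, with $0<|\bar a|<\sqrt2$. Assuming that a coefficient $\ell_1(\bar a)$ is nonzero, \cite{CNV} obtains a torus in an unquantified neighbourhood of a Neimark--Sacker bifurcation. Novaes and Pereira \cite{NP} showed that this torus is normally hyperbolic. We remove the hypothesis, find the range of existence of the torus up to an exponentially small error, and exclude all other small recurrent orbits (Theorem \ref{tA}). We then show that chaos appears at the end of this range (Theorem \ref{tB}). For general analytic unfoldings, Baldom\'a, Ib\'a\~nez and Seara \cite{BIS} proved the existence of Shilnikov orbits provided that a Stokes constant is nonzero; see also \cite{BV,Ga,DIKS,BCS}. That condition has been checked by computer in two examples \cite{BCGS}. Here we prove the required splitting analytically.

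\smallskip
\noindent{\bf Case B}: $(a,b,c)=(0,\bar b,0)$, with $\bar b>-1$. For $\bar b\ne0,1$, \cite{CNV} finds a periodic solution along certain curves of parameters. We give a necessary and sufficient condition, with uniqueness, for every $\bar b\neq1$, and show that $\bar b=1$ is a true exception (Theorem \ref{tC}).

\smallskip
Section \ref{sec:ps} treats the existence of periodic solutions and Section \ref{sec:stab} their stability. The torus is studied in Section \ref{sec:it} and the homoclinic orbits in Section \ref{sec:hom}. Sections \ref{sec:ex} and \ref{sec:dis} contain examples and a discussion.

\smallskip
A periodic orbit is \emph{short} if its minimal period lies in a fixed small neighbourhood of $2\pi/\om$. An orbit is \emph{recurrent} if it is contained in its own $\omega$-limit set. Invariant tori are understood to be $C^1$ embedded. Put
\[
H_0=a-bc+ac(c-a),\qquad H_1=a-bc+a^3b(b-1).
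\]
For {\bf Case A}, we use the parameters $a$ and
\[
\nu=\frac{ab+c}{2a}-1,\qquad \de=\Big|\frac{c-ab}{2a}\Big|,
\]
so that the family is $\nu=\de=0$. Define
\[
\ka_0=\frac{5-4a^2}{8(2-a^2)},\qquad \ka_1=\frac{10+a^2}{4(2-a^2)(4+3a^2)},\qquad L=\frac{3(1+4a^2)}{8(2-a^2)}.
\]
Then $\ka_1-\ka_0=La^2/(4+3a^2)>0$.

\begin{mtheorem}\label{tA}
Let $0<|\bar a|<\sqrt2$. There are a closed ball $\U$ centred at the origin, a neighbourhood $\V$ of $(\bar a,1,\bar a)$, a constant $\gamma>0$ and functions $\nu_j(a,\de)=\ka_j\de^2+O(\de^3)$, $j=0,1$, such that the following hold for all $(a,b,c)\in\V$.
\begin{itemize}
\item[(i)] $\U$ contains a short periodic orbit $\Gamma$ if and only if $H_0H_1<0$, and $\Gamma$ is unique. It is attracting if $a(\nu-\nu_0)>0$ and repelling if $a(\nu-\nu_0)<0$.
\item[(ii)] If $\de>0$ and $\nu_0<\nu\le\nu_1-e^{-\gamma/\de}$, then $\U$ contains exactly one invariant torus. It surrounds $\Gamma$ and is normally hyperbolic. It is attracting if $a<0$ and repelling if $a>0$.
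\item[(iii)] If $\de=0$, or $\nu\le\nu_0$, or $\nu\ge\nu_1+e^{-\gamma/\de}$, then $\U$ contains no invariant torus.
\item[(iv)] In cases (ii) and (iii), every recurrent orbit in $\U$ is an equilibrium, is $\Gamma$, or lies on the torus.
\end{itemize}
\end{mtheorem}

Statement (ii) also corrects the stability criterion in the arXiv version of \cite{CNV}. The coefficient $\ell_1$ printed there tends to $-576\pi$ at both ends $\bar a=\pm\sqrt2$, and so predicts an attracting torus near both. However, \eqref{sr} is invariant under
\begin{equation}\label{sym}
(x,y,z,t;a,b,c)\mapsto(-x,y,z,-t;-a,b,-c),
\end{equation}
which fixes $\nu$ and $\de$ and exchanges attractors and repellers.

A \emph{Shilnikov orbit} is a homoclinic orbit to a saddle-focus whose real eigenvalue is larger in modulus than the real part of the complex pair. Every neighbourhood of its closure contains suspended horseshoes \cite{Sh,Tr}.

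\begin{mtheorem}\label{tB}
There is a set $\E\subset(0,\sqrt2)$, with only finitely many points in each interval $[t,\sqrt2)$, $t>0$, having the following property. If $|a|\in(0,\sqrt2)\setminus\E$ and $\de>0$ is small, then each of the two equilibria has a Shilnikov orbit of size $O(\de)$ for some $\nu$ with $|\nu-\nu_1|<e^{-\gamma/\de}$.

Consequently, for \emph{every} $\bar a\in[-\sqrt2,\sqrt2]$ there are parameters arbitrarily close to $(\bar a,1,\bar a)$ for which \eqref{sr} has a Shilnikov orbit and horseshoes in an arbitrarily small neighbourhood of the origin.
\end{mtheorem}

In {\bf Case B}, the parameters with $a=bc=0$ have a continuum of periodic orbits, and we leave them aside.

\begin{mtheorem}\label{tC}
Let $\bar b>-1$, $\bar b\ne1$. There are neighbourhoods $\U$ of the origin and $\V$ of $(0,\bar b,0)$, a constant $\eta>0$, and a positive analytic function $\Xi(\rho,b,c)$ with $\Xi(0,b,0)=3/8$, such that the following hold in $\V\setminus\{a=bc=0\}$.
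\begin{itemize}
\item[(i)] $\U$ contains at most one periodic orbit. If it contains one, then $bc\neq0$ and
\[
H_0/(bc)=\rho\,\Xi(\rho,b,c)>0,
\]
where $\rho$ is the variance of $y$ along the orbit. Conversely, the orbit exists whenever $0<H_0/(bc)<\eta$.
\item[(ii)] The orbit is hyperbolic. It is attracting if and only if $bc>0$ and $c(b-1)<0$.
\end{itemize}
For $\bar b=1$, uniqueness fails for all choices of $\U$ and $\V$.
\end{mtheorem}

Theorem \ref{tA} follows from Propositions \ref{pA}, \ref{pstab}, \ref{pfar} and \ref{ptorus}. Theorem \ref{tB} follows from Propositions \ref{pE} and \ref{phom}. Theorem \ref{tC} follows from Propositions \ref{pB} and \ref{pstab}, its last assertion being Theorem \ref{tB} with $\bar a=0$.

We write $f\lesssim g$ if $f\le Kg$, and $f\asymp g$ if $f/g$ lies between two positive constants. Constants are uniform near the zero-Hopf parameter under consideration.

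\section{Bifurcation of periodic solutions}\label{sec:ps}

\subsection{Bifurcation equations}
The characteristic polynomial at the origin is $\lambda^3+p_2\lambda^2+p_1\lambda+p_0$, where
\[
p_2=c-a,\qquad p_1=1+b-ac,\qquad p_0=c-ab.
\]
Note that $H_0=p_0-p_1p_2$. Eliminating $x$ and $z$ turns \eqref{sr} into
\begin{equation}\label{jerk}
\mathcal F[y]:=\frac{d}{dt}\Big(\ddot y+(p_2+ay)\dot y-\frac{\dot y^2}2+p_1y-\frac{1+a^2}2y^2\Big)+ay^2+p_0y=0 .
\end{equation}
The divergence of \eqref{sr} is $\dot y-p_2-ay$. We denote time averages by $\av{\cdot}$.

\begin{lemma}\label{LS}
Near a parameter of Case A or B, the map $y\mapsto(\sigma,\rho)=(\av y,\av{(y-\av y)^2})$ is a bijection from the small short periodic orbits onto the small solutions with $\rho>0$ of
\begin{align}
a(\sigma^2+\rho)+p_0\sigma&=0,\label{I}\\
(p_2+a\sigma)\A-(p_0+2a\sigma)\B+a\rho\M&=0.\label{II}
\end{align}
Here $\A,\B,\M$ are analytic functions of $(\sigma,\rho,a,b,c)$. For $\rho=0$ we have $\A=p_1-(1+a^2)\sigma$ and $\B=1$. For $\sigma=\rho=0$ we have $\M=-2\ka_0$ on family A and $\M=-\frac{1+3b+b^2}{4(1+b)}$ on family B. For $a=c=0$,
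\begin{equation}\label{AB}
\A-(1+b-\sigma)\B=-\frac{b(3+2b)}{8(1+b)}\,\rho+O(\rho^2+|\sigma|\rho).
\end{equation}
\end{lemma}

\begin{proof}
We use the Lyapunov--Schmidt method. Write $y=\sigma+v$ and $v=r\cos\phi+v_\perp(\phi)$, where $\phi=Wt$ and $v_\perp$ contains the harmonics of order at least two.

The implicit function theorem solves the corresponding components of $\mathcal F=0$ for $v_\perp=O(r^2)$. It then solves the $\sin\phi$ component, divided by $r$, for $W$, and $W^2=p_1-(1+a^2)\sigma$ at $r=0$. By the symmetry $(r,\phi)\mapsto(-r,\phi+\pi)$, all averages are even in $r$. Hence they are analytic in $\rho=r^2/2+O(r^4)$.

What remains is $\mathcal F=F_0+F_1\cos\phi$. The equation $F_0=0$ is \eqref{I}. Since $\av{e^{-v}\cos\phi}=-r/2+O(r^3)$, the equation $F_1=0$ is equivalent to $\av{e^{-v}(\mathcal F-F_0)}=0$. Integrate by parts, using
\[
e^{-v}\dot v\,(\ddot v-\dot v^2/2)=\tfrac{d}{dt}(e^{-v}\dot v^2/2).
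\]
The result is $\rho$ times \eqref{II}, with
\[
\rho\A=\av{e^{-v}\dot v^2},\qquad \rho\B=-\av{ve^{-v}},\qquad \rho^2\M=\av{e^{-v}(v\dot v^2+v^2-\rho)}.
\]

At a zero-Hopf parameter with $\sigma=0$, the coefficient of $r^2\cos2\phi$ in $v$ is $k/3$, where $k=(\om^2-1-a^2)/(4\om^2)$. Therefore, up to $O(\rho^3)$,
\[
\av{v^3}=k\rho^2,\quad\av{v\dot v^2}=k\om^2\rho^2,\quad\av{v^2\dot v^2}=\tfrac12\om^2\rho^2,\quad\av{v^4}=\tfrac32\rho^2 .
\]
This gives $\M=k(\om^2-1)-\om^2/2+1/4$. The stated values follow by putting $\om^2=2-a^2$, respectively $a=0$ and $\om^2=1+b$.

For $a=c=0$, equations \eqref{I} and \eqref{II} hold identically. So $\ddot v+(1+b-\sigma)v=n/2$, where $n=\dot v^2+v^2-\av{\dot v^2+v^2}$. Multiplying by $e^{-v}$ and averaging shows that $\rho$ times the left side of \eqref{AB} equals $\av{(e^{-v}-1)n}/2$. Finally, $\av{vn}=k(2+b)\rho^2$ and $\av{v^2n}=-b\rho^2/2$ to leading order, which gives \eqref{AB}.
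\end{proof}

The next lemma excludes other recurrent orbits. On $\R\times\C$, let $J(s,w)=(0,iw)$.

\begin{lemma}\label{cone}
Fix $(\alpha_1,\alpha_2)\ne(0,0)$. Consider $X'=\Omega JX+F(X)$ on a ball on which $\|DF-\diag(\alpha_1,\alpha_2,\alpha_2)\|$ is sufficiently small, and let $\Lambda$ be a compact invariant subset.
\begin{itemize}
\item[(a)] If $\alpha_2\ne0$, then $\Lambda$ projects injectively to the $s$-axis. In particular, its recurrent orbits are equilibria.
\item[(b)] If $\alpha_2=0$, then $\Lambda$ projects injectively to the $w$-plane. If, in addition, the ball contains an equilibrium and $\Omega$ is large, then every other recurrent orbit in $\Lambda$ is periodic, with minimal period $2\pi/(\Omega+O(1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\xi,\zeta)$ be the difference of two solutions in $\Lambda$. It is bounded on $\R$. If $\alpha_1\alpha_2\ne0$, the derivative of $\alpha_1\xi^2+\alpha_2|\zeta|^2$ is $\gtrsim\xi^2+|\zeta|^2$, so the difference vanishes. If $\alpha_2=0$ and $\xi^2-|\zeta|^2$ is positive at some time, it grows exponentially in one direction of time. Hence $|\xi|\le|\zeta|$. In the same way, $|\zeta|\le|\xi|$ if $\alpha_1=0$.

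In (b), add the equilibrium $(s_e,w_e)$ to $\Lambda$. Then $|s-s_e|\le|w-w_e|$, so $\arg(w-w_e)$ has derivative $\Omega+O(1)$. Projected orbits cannot cross, so the return map to a ray from $w_e$ preserves order. Its recurrent points are therefore fixed.
\end{proof}

\subsection{Existence of periodic solutions -- Case A}
Whenever we deal with Case A, we put $\om^2=2-a^2$ and $u=y+p_0/(2a)$. The equilibria are $u=\pm\de$, and the divergence is $\dot u-a(\nu+u)$.

\begin{proposition}\label{pA}
In Case A there is at most one small short periodic orbit $\Gamma$, and it exists if and only if $H_0H_1<0$. For fixed $a$ and small $\de>0$, it exists on an interval of values of $\nu$, on which $\nu+\av u$ is strictly increasing. For $\nu=O(\de^2)$,
\begin{equation}\label{mean}
\nu+\av u=\frac2{a^2}(\nu-\ka_0\de^2)+O(\de^3).
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar u=\av u$. Equation \eqref{I} reads $\rho=\de^2-\bar u^2$. Equation \eqref{II}, divided by $a$, becomes
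\[
G(\bar u):=(\nu+\bar u)\A-2\bar u\B+\rho\M=\om^2\nu-a^2\bar u-2\ka_0\de^2+O(\nu^2+\bar u^2+\de^3)=0.
\]
The function $G$ is strictly decreasing in $\bar u$ and strictly increasing in $\nu$. It has a zero with $\rho>0$ exactly when $G(\de)G(-\de)<0$. The points $\bar u=\pm\de$ correspond to $\rho=0$ and $\sigma\in\{0,-p_0/a\}$, where Lemma \ref{LS} gives $aG=-H_0$ and $aG=-H_1$, respectively. The remaining claims follow from the expansion of $G$.
\end{proof}

We define $\nu_0$ as the zero of $\nu+\av u$.

\subsection{Existence of periodic solutions -- Case B}

\begin{proposition}\label{pB}
Statement (i) of Theorem \ref{tC} holds.
\end{proposition}

\begin{proof}
For $a=c=0$, the functions $\frac12(x^2+y^2)+z-by$ and $(b+z)e^{-y}$ are first integrals. On the zero level of the first, the second equals $b-\frac12(x^2+(1+b)y^2)+\cdots$. By the Morse lemma with parameters, there are coordinates $(s,w)$ in which the vector field for $a=c=0$ is a positive function times $JX$. Divide \eqref{sr} by this function and by $\e=|(a,c)|$. We obtain $X'=\e^{-1}JX+F(X)$, with $F(0)=0$ and $F$ bounded in $C^2$.

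Consider parameters tending to $(0,\bar b,0)$, with $(a,c)/\e\to(\hat a,\hat c)$, for which there are periodic orbits shrinking to the origin. A linear change $I+O(\e)$ puts the linear part in real Jordan form. The real eigenvalue of \eqref{sr} at the origin is $-p_0/p_1+o(\e)$, and the complex pair has real part $H_0/(2p_1)+o(\e)$. So Lemma \ref{cone} applies with
\[
\alpha_1=(\bar b\hat a-\hat c)/\om^3,\qquad \alpha_2=(\hat a-\bar b\hat c)/(2\om^3),
\]
which do not both vanish because $\bar b^2\ne1$. It gives $\hat a=\bar b\hat c$ and shows that the orbits are short. Thus, for small $\U$ and $\V$, any periodic orbit in $\U$ is short, and its existence forces $c\ne0$ and $a/c$ close to $\bar b$.

Put $a=c\tilde a$ and divide \eqref{I} and \eqref{II} by $c$. The resulting equations are analytic at $c=0$. The first gives $\sigma=-\tilde a\rho/(1-\tilde ab)+O(\rho^2)$. The second becomes an equation $\mathcal G(\rho,\tilde a,b,c)=0$, where
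\[
\mathcal G|_{\rho=0}=-H_0/c=b-\tilde a+O(c^2).
\]
Using $H_0/c$ as a coordinate instead of $\tilde a$, we solve it as $H_0/c=\Psi(\rho,b,c)$, with $\Psi(0,b,c)=0$. By Lemma \ref{LS},
\[
\partial_\rho\Psi(0,b,0)=\partial_\rho\mathcal G(0,b,b,0)=b\Big(1-\frac{(1-b)(3+2b)}{8(1+b)}-\frac{1+3b+b^2}{4(1+b)}\Big)=\frac{3b}8 .
\]

For $a=b=0$ the plane $z=0$ is filled with periodic orbits. Hence, if $\bar b=0$, we also have $\Psi(\rho,0,c)=0$. In all cases $\Psi=b\rho\,\Xi$ with $\Xi$ analytic and $\Xi(0,b,0)=3/8$.

If $b=0$, the equation forces $H_0=0$, that is, $a=0$, which was excluded. If $b\ne0$, the claims follow because $\rho\,\Xi$ is strictly increasing in $\rho$.
\end{proof}

\section{Stability of periodic solutions}\label{sec:stab}

\begin{proposition}\label{pstab}
The stability assertions of Theorems \ref{tA}(i) and \ref{tC}(ii) hold.
\end{proposition}

\begin{proof}
The solutions of \eqref{I}--\eqref{II} found above are simple. So the linearized periodic problem, with free period and fixed phase, is injective, and $1$ is not an eigenvalue of the linearized Poincar\'e map. Both eigenvalues are close to $1$, and their product is $e^{-T(p_2+a\sigma)}$, where $T$ is the period. Hence the orbit is hyperbolic whenever $p_2+a\sigma\ne0$.

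In Case A, $p_2+a\sigma=a(\nu+\av u)$. So the stability type is constant on each side of $\nu_0$. Near $\nu_0$ the multipliers are not real, because the averaged system \eqref{avg} below has a linear centre at $(s,\rho)=(0,1)$ when $s_0=0$ and $\hat\de=1$. The type is therefore determined by their product.

In Case B, $p_2+a\sigma=c(1-\bar b+o(1))\neq0$. So, for fixed $(b,c)$, the type does not change as $\rho\to0$. In that limit the orbit ends in a nondegenerate Hopf bifurcation of the origin, whose real eigenvalue has the sign of $c(b-1)$. The real part of the complex pair has the sign of $H_0$, which is the sign of $bc$ where the orbit exists. Exchange of stability at a Hopf bifurcation gives the result.
\end{proof}

\section{Bifurcation of an invariant torus}\label{sec:it}

By \eqref{sym}, we assume from now on that $a>0$. Put $q=2/a^2>1$. Equation \eqref{jerk} becomes
\begin{equation}\label{ueq}
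\dddot u+a\nu\ddot u+\big(\om^2+(1-a^2)\nu\big)\dot u=a\de^2+(\dot u-au)(\ddot u-a\dot u+u).
\end{equation}
For a scale $\e\gtrsim\de+|\nu|$, set
\[
\e s=u+\frac{\ddot u}{\om^2},\quad \e w=-\frac{\ddot u}{\om^2}-i\frac{\dot u}\om,\quad \tau=\frac{a\e t}{\om^2},\quad\rho=\frac{|w|^2}2,\quad\theta=\arg w.
\]
In the time $\tau$, the point $X=(s,w)$ satisfies $X'=\Omega JX+F(X)$, where $\Omega=\om^3/(a\e)$ and $F$ is quadratic with bounded coefficients. Averaging over $\theta$ gives
\begin{equation}\label{avg}
s'=\hat\de^2-s^2-\rho,\quad \rho'=a^2\rho(s-s_0),\qquad \hat\de=\frac\de\e,\quad s_0=\frac{\om^2\nu}{a^2\e}.
\end{equation}
The function
\begin{equation}\label{En}
E=\rho^q\Big(\frac{\hat\de^2-s_0^2-(s-s_0)^2}q-\frac\rho{q+1}\Big)\quad\text{satisfies}\quad E'=\frac{4s_0}q\rho^q(s-s_0)^2 .
\end{equation}

An invariant torus contains no equilibrium. Indeed, at an equilibrium it would be tangent to the plane of the complex eigenvalues, so the index would be $+1$, contradicting the Poincar\'e--Hopf theorem.

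\subsection{Localization}

\begin{proposition}\label{pfar}
If $\U$ and $\V$ are small, every compact invariant subset of $\U$ lies within $O(\de+|\nu|)$ of the origin. Given $\eta>0$, and after shrinking $\V$, the following holds for $|\nu|\ge\eta\de$: the ball $\U$ contains no invariant torus, and its recurrent orbits are the equilibria and $\Gamma$.
\end{proposition}

\begin{proof}
If the first claim fails, there are invariant sets of size $\e\to0$ with $(\de+|\nu|)/\e\to0$. In the limit we get a nonzero bounded complete solution of \eqref{avg} with $\hat\de=s_0=0$. This is impossible, because $s'=-s^2-\rho$. In particular, the case $\de=\nu=0$ is settled.

Now take $\e=\de+|\nu|\to0$ with $|\nu|\ge\eta\de$, and compact internally chain transitive sets $\Lambda_\e\subset\U$. Along a subsequence, the coefficients of \eqref{avg} converge, with $s_0\ne0$. The projections of $\Lambda_\e$ converge to an internally chain transitive set of the limit system.

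By \eqref{En}, $E$ is strictly monotone along all orbits outside the axis $\rho=0$ and the interior equilibrium. On these exceptional sets it takes at most two values. Therefore the limit set is contained in them \cite[Proposition 6.4]{Be}. Since the axis carries a one-dimensional flow, the limit set is an equilibrium of \eqref{avg}.

The interior equilibrium has trace $-2s_0\neq0$ and positive determinant. If it is the limit, then $\Lambda_\e$ is a short periodic orbit, by the averaging theorem. If the limit is $(s_*,0)$, then after one averaging step Lemma \ref{cone} applies, with $\alpha_1=-2s_*$ and $\alpha_2=a^2(s_*-s_0)/2$.

In both cases $\Lambda_\e$ is not a torus, and its recurrent orbits are equilibria or $\Gamma$. The closure of a recurrent orbit is internally chain transitive, so recurrent orbits are as claimed. On an invariant torus, every $\alpha$- and $\omega$-limit set would then contain $\Gamma$. The torus would be internally chain transitive, which we have excluded.
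\end{proof}

\subsection{Normal form}
It remains to treat $|\nu|\le\eta\de$, with $\eta$ small. Take $\e=\de$ and $\ka=\nu/\de^2$, and work in a fixed large ball. \emph{Exponentially small} means at most $e^{-\gamma_0/\de}$ for some constant $\gamma_0>0$.

\begin{lemma}\label{NF}
After a change of coordinates $O(\de)$-close to the identity and a change of time exponentially close to $1$, the system is $X'=\Omega JX+N(X)+R(X)$, with the following properties.
\begin{itemize}
\item[(a)] $N$ commutes with rotations. It induces a planar system $s'=f(s,\rho)$, $\rho'=\rho g(s,\rho)$, which is $O(\de)$-close to \eqref{avg}.
\item[(b)] $R$ is exponentially small in $C^{10}$. Its $4$-jet vanishes along the circle corresponding to the focus of the planar system, and this circle is $\Gamma$.
\item[(c)] For some $\beta_0=\beta_0(a)$ and $m=\rho^{q-1}e^{\de\beta_0 s}$, the weighted divergence $D=m^{-1}\big((mf)_s+(m\rho g)_\rho\big)$ is
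\begin{equation}\label{div}
D=\frac{2\om^2\de}{a^2}\Big(\ka_0+Ls^2-\ka+O(\de+\de|\ka|)\Big).
\end{equation}
\end{itemize}
These estimates may be differentiated in the phase variables and in $\ka$.
\end{lemma}

\begin{proof}
Two averaging steps give $N=N_1+\de N_2$ and $R=O(\de^2)$ on a complex ball, holomorphically in $\nu/\de$. We continue with Neishtadt's iteration \cite{Ne}. Let $\bar R$ be the average of $R$ over rotations, and solve
\[
\Omega\,(D\chi\,JX-J\chi)=R-\bar R,\qquad \|\chi\|\lesssim\de\|R\|.
\]
The change $X\mapsto X+\chi$ adds $\bar R$ to $N$. By Cauchy's estimates, it leaves a remainder $\lesssim\de\|R\|/\lambda$ on a ball whose radius is smaller by $\lambda$. With $\lambda=K\de$ and $K$ large, the remainder is halved. After $\asymp1/\de$ steps it is exponentially small, and $N$ has changed by $O(\de^2)$.

Near the circle, use $\theta$ as time. With $Z=(s,\rho)$, we have $dZ/d\theta=\de G(Z)+\mathcal R(Z,\theta)$. Given $Y_0$ near the focus, we look for polynomials $\chi(Y,\theta)$ and $\pi(Y)$ of degree four in $Y$, with $\chi$ periodic of zero mean, such that
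\[
\partial_\theta\chi+\pi=\de G(Y+\chi)-\de G(Y)-D\chi\,(\de G+\pi)+\mathcal R(Y+\chi,\theta)
\]
holds to order four at $Y_0$. The left side is an isomorphism onto the periodic $4$-jets. The right side is exponentially small at $(\chi,\pi)=0$ and has Lipschitz constant $O(\de)$ nearby. So there is an exponentially small solution, depending smoothly on $Y_0$ and $\ka$.

Choose $Y_0$ to be a zero of $\de G+\pi$. Then $Z=Y+\chi$ gives
\[
dY/d\theta=\de G+\pi+O(|Y-Y_0|^5).
\]
Cut off $\chi$ and $\pi$ outside a fixed neighbourhood of the focus, and rescale time so that $\theta'$ is independent of $\theta$ near the circle. This proves (a) and (b).

For $\nu=0$, $F$ is even, so $N_2$ is odd and of degree at most three. Hence
\[
f_s+qg+\rho g_\rho=-2s_0+\de(c_0+c_1s^2+c_2\rho)+O(\de^2+|\nu|).
\]
The factor $e^{\de\beta_0s}$ adds $\de\beta_0f$ to this expression, and $\beta_0=c_2$ removes the term in $\rho$. Since $2s_0=2\om^2\de\ka/a^2$, only the constant term and the coefficient of $s^2$ remain to be found. We compute them for $\nu=0$ in the original time $t$.

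At the focus, where $s=O(\de)$, $D$ is the mean divergence along $\Gamma$. By \eqref{mean}, this is $2\ka_0\de^2/a+O(\de^3)$.

At the equilibrium $u_0=\pm\de$, where $s^2=1+O(\de)$, the characteristic polynomial is
\[
\lambda^3+au_0\lambda^2+\big(\om^2-(1+a^2)u_0\big)\lambda+2au_0 .
\]
Its real root is $\lambda_0=-2au_0/(\om^2-(1+a^2)u_0)+O(\de^3)$. Up to an exponentially small error, $D=f_s+qg$ equals
\[
\lambda_0+q(-au_0-\lambda_0)=\frac{2\de^2}a\,\frac{1+a^2}{\om^2}+O(\de^3).
\]
Since $(1+a^2)/\om^2=\ka_0+L$, multiplying both values by $dt/d\tau=\om^2/(a\de)$ gives \eqref{div}.
\end{proof}

\subsection{The planar system}
The planar system has a focus near $(0,1)$ and saddles $e_\pm$ near $(\pm1,0)$. Let $\Sigma_-$ and $\Sigma_+$ be the parts of the vertical line through the focus that lie below and above it. Parametrize both by the flux $h=|\int mf\,d\rho|$, measured from the focus. Then $\Sigma_-$ is an interval $0<h<h_*$.

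Let $P_+,P_-:\Sigma_-\to\Sigma_+$ be the forward and backward transition maps, with transition times $\tau_+>0>\tau_-$. They extend continuously to $h_*$ by means of the separatrices. Put $d=P_+-P_-$. Let $\D_h$ be the region bounded by the two orbit arcs and a segment of $\Sigma_+$. The formulas of Green and Liouville give
\begin{equation}\label{GL}
d(h)=\iint_{\D_h}mD\,ds\,d\rho,\qquad P_\pm'(h)=\exp\int_0^{\tau_\pm}D\,d\tau .
\end{equation}
We have $P_\pm\asymp h$ and $|\tau_\pm|\lesssim1+|\log(h_*-h)|$. Since $D=O(\eta+\de)$ is small, it follows that
\begin{equation}\label{hold}
(h_*-h)^{1/2}\lesssim P_\pm'(h)\lesssim(h_*-h)^{-1/2}.
\end{equation}

In the limit system, $\hat\de=1$ and $s_0=0$. There $E$ is a first integral, $h_*=1/(q(q+1))$ and $h=h_*-E$. The regions $\D_h$ exhaust
\[
\D_*=\{0\le\rho\le\tfrac{q+1}q(1-s^2)\}.
\]
For this system, let $Q(h)$ be the mean of $s^2$ on $\D_h$ with respect to $\rho^{q-1}ds\,d\rho$. The monotonicity of $Q$ is classical \cite{Zo,vG}. We include a short proof.

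\begin{lemma}\label{mono}
$Q(0)=0$, $Q(h_*)=1/(2q+3)$, and $Q'>0$ on $[0,h_*)$. In particular, $\ka_0+LQ$ increases from $\ka_0$ to $\ka_1$.
\end{lemma}

\begin{proof}
The claims at $h=0$ follow from the Morse lemma. The value at $h_*$ is $\int_{-1}^1s^2(1-s^2)^qds\big/\int_{-1}^1(1-s^2)^qds$.

For $0<h<h_*$, put $E=h_*e^{-(q+1)\beta}$ and $\rho=e^{\xi-\beta}$. The boundary of $\D_h$ is $s^2=1-\Phi$, where
\[
\Phi(\xi,\beta)=\frac{qe^{\xi-\beta}+e^{-q\xi-\beta}}{q+1}.
\]
Let $I_k(\beta)=\int(1-\Phi)_+^{k/2}e^{q\xi}d\xi$. Then $Q=I_3/(3I_1)$ and $I_3'=\frac32(I_1-I_3)$, so
\[
(\log I_3)'=\frac1{2Q}-\frac32 .
\]

The Hessian of $\Phi$ is uniformly positive definite on the bounded convex set $\{\Phi<1,\ \beta<B\}$. So, for some $k>0$, the function $e^{k\beta^2}(1-\Phi)_+^{3/2}e^{q\xi}$ is log-concave for $\beta<B$. Marginals of log-concave functions are log-concave \cite{Pr}. Hence $(\log I_3)''\le-2k$, and $dQ/d\beta>0$.
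\end{proof}

Fix a compact interval $I\subset(-\infty,\ka_0+L)$ whose interior contains $[\ka_0,\ka_1]$.

\begin{lemma}\label{disp}
If $\ka\notin I$, then $|d|\gtrsim\de h$. If $\ka\in I$, then $d=\de W\psi$, where $W\asymp h$, the function $\psi$ is continuous on $[0,h_*]$ and piecewise $C^1$, and
\[
\psi'\gtrsim h_*-h,\qquad\psi(0)\asymp\frac{\nu_0-\nu}{\de^2},\qquad\psi(h_*)\asymp\frac{\nu_1-\nu}{\de^2}
\]
for a function $\nu_1=\ka_1\de^2+O(\de^3)$.
\end{lemma}

\begin{proof}
For large $|\ka|$, \eqref{div} shows that $D$ has constant sign and $|D|\gtrsim\de$. For bounded $\ka$, \eqref{div} and \eqref{GL} give
\begin{equation}\label{mel}
d(h)=\frac{2\om^2\de}{a^2}\big(\ka_0+LQ(h)-\ka+o(1)\big)\iint_{\D_h}m
\end{equation}
uniformly in $h$, where we set $Q(h)=1/(2q+3)$ beyond the limit value of $h_*$. Since $\iint_{\D_h}m\asymp h$, the first claim follows. Now let $\ka\in I$.

\emph{Near the separatrices.} We have $D\gtrsim\de$ on fixed neighbourhoods of the saddles, and $|D|\lesssim\de$ everywhere. As $h\to h_*$, the time spent in these neighbourhoods tends to infinity uniformly in $\de$, while the remaining time stays bounded. So there is $h_1<1/(q(q+1))$, independent of $\de$, such that $\int_{\tau_-}^{\tau_+}D\ge\de$ for $h\ge h_1$. By \eqref{GL} and \eqref{hold},
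\[
d'\ge\de P_-'\gtrsim\de(h_*-h)\qquad\text{on }[h_1,h_*).
\]

\emph{Away from the separatrices.} The function $r=\sqrt h$ on $\Sigma_-$ extends, with a change of sign, to a smooth coordinate on the line through the focus. Polar coordinates at the focus show that $d/(\de h)$ is smooth in $(r,\ka)$ for $h\le h_1$, including at $r=0$. They also show that the error in \eqref{mel} is $O(\de)$ there, together with its derivatives. Therefore
\[
d=\de h\,U(r,\ka)\,(\K(r)-\ka),\qquad U\asymp1,\qquad\K(r)=\ka_0+LQ(r^2)+O(\de)\ \text{ in }C^2.
\]

A small cycle meets the line on both sides of the focus, so $\K$ takes the same value at both points. Hence $\K'(0)=0$. With Lemma \ref{mono}, this gives $\K'(r)\asymp r$, that is, $d\K/dh\asymp1$. The focus has zero trace at $\ka=\K(0)$, so $\K(0)=\nu_0/\de^2$. Take $W=hU$ on $(0,h_1]$ and $W=W(h_1)$ on $[h_1,h_*]$.

\emph{The endpoint.} Separatrices depend smoothly on the vector field, and those of the limit system coincide. So $d(h_*)/\de$ is $O(\de)$-close in $C^1(I)$ to its limit, which by \eqref{mel} is a positive multiple of $\ka_1-\ka$. Define $\nu_1/\de^2$ as the zero of $d(h_*)$.
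\end{proof}

\subsection{Existence and uniqueness of the torus}
We keep the notation $\Sigma_\pm$ and $e_\pm$ for the corresponding sections and equilibria in $\R^3$. The section $\Sigma_-$ now includes the point of the axis, $h=h_*$.

\begin{lemma}\label{shadow}
There is an exponentially small $\fe$ with the following property. If an orbit of the full system goes from $h\in\Sigma_-$ to $k\in\Sigma_+$ forwards in time, then $|1/k-1/P_+(h)|\le\fe$. The same holds backwards in time with $P_-$.
\end{lemma}

\begin{proof}
The pair $(s,|w|)$ solves the planar system up to an exponentially small error $\fe_0$. At distance $r\asymp\sqrt h$ from $\Gamma$, the error is $O(\fe_0r^5)$. Gronwall's inequality therefore settles every part of the transition except the passage near a saddle.

There, straighten the planar separatrices, so that
\[
\xi'=\lambda_1\xi+O(\fe_0),\qquad\zeta'=-\lambda_2\zeta+O(\fe_0),
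\]
with functions $\lambda_i\asymp1$. Fix a small $\gamma_1>0$. If the passage lasts less than $\gamma_1/\de$, Gronwall's inequality still gives an exponentially small error. Otherwise, the orbit enters and leaves exponentially close to the separatrices. Then $h_*-h$ and $k-P_\pm(h_*)$ are exponentially small, and \eqref{hold} concludes the proof.
\end{proof}

\begin{proposition}\label{ptorus}
For $\gamma$ and $\eta$ small, statements (ii)--(iv) of Theorem \ref{tA} hold when $|\nu|\le\eta\de$.
\end{proposition}

\begin{proof}
Put $\fg=e^{-\gamma/\de}$. For any given $n$, we can choose $\gamma$ so that $\fe\le\fg^n$.

\emph{Step 1: location of the recurrent orbits.} The bounded complete orbits of the limit system fill $\D_*$. By Proposition \ref{pfar}, all compact invariant subsets of $\U$ project close to $\D_*$. So a recurrent orbit other than $\Gamma$ and $e_\pm$ crosses $\Sigma_-$ and $\Sigma_+$ alternately, infinitely often. By Lemma \ref{shadow}, its successive crossings $h_{(j)}$ of $\Sigma_-$ satisfy
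\[
|1/P_+(h_{(j)})-1/P_-(h_{(j+1)})|\le2\fe .
\]

Suppose that $1/P_-(h)-1/P_+(h)>3\fe$ at $h=h_{(0)}$. Since $P_\pm$ are increasing, induction gives
\[
1/P_-(h_{(j)})<1/P_-(h_{(0)})-\fe\qquad\text{for all }j\ge1.
\]
This contradicts recurrence. The opposite sign is treated in the same way. Hence every crossing of a recurrent orbit satisfies
\begin{equation}\label{rec}
|d(h)|\lesssim\fe h^2 .
\end{equation}

In case (iii), Lemma \ref{disp} shows that \eqref{rec} has no solution. Indeed, either $\ka\notin I$; or $\nu\le\nu_0$ and $\psi\gtrsim h$; or $\nu\ge\nu_1+\fg$ and $-\psi\gtrsim\fg$.

In case (ii), $\psi$ has a unique zero $\hat h>0$. Since $d(h_*)\gtrsim\fg$, \eqref{hold} gives $h_*-\hat h\gtrsim\fg^2$. Therefore $|\psi(h)|\gtrsim\fg^2|h-\hat h|$. Setting $\xi=\log(h/\hat h)$, we see that \eqref{rec} implies $|\xi|\le\fe\fg^{-3}$.

\emph{Step 2: the invariant circle in case (ii).} On the annulus $|\xi|\le\fg^3$, return times are $O(\log(1/\fg))$. Write the backward return map as
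\[
\bar\xi=P(\xi)+E_1(\xi,\theta),\qquad\bar\theta=\theta+T(\xi)+E_2(\xi,\theta),
\]
where $E_1=E_2=0$ if $R=0$. Apply Gronwall's inequality to the variational equations in a frame rotating with speed $\Omega$, using logarithmic polar coordinates near $\Gamma$. This gives a constant $K$, independent of $\gamma$, such that
\[
|T'|\le\fg^{-K},\qquad|P''|\le\fg^{-K}\hat h,\qquad\|E_i\|_{C^1}\le\fg^{-K}\fe\,\hat h^2=:E_0.
\]
The powers of $\hat h$ matter only when $\hat h$ is small. The factor $\hat h^2$ comes from Lemma \ref{NF}(b). The factor $\hat h$ appears because $P(\xi)-\xi$ is a smooth function of $r$ times $\K(r)-\K(\sqrt{\hat h})$, and $\K'(0)=0$.

We have $P(0)=0$, and by Lemma \ref{disp} and \eqref{hold},
\[
P'(0)=1-d'(\hat h)/P_+'(\hat h)\le1-2\lambda,\qquad\lambda:=\fg^4\hat h .
\]
So $0<P'\le1-\lambda$ on the annulus $\mathbb A=\{|\xi|\le\fg^{K+5}\}$. Choose $\gamma$ so that $\fe\le\fg^{2K+10}$. Then $\mathbb A$ is mapped into itself and contains all crossings of recurrent orbits.

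Put $\ell=4E_0/\lambda$, so that $\fg^{-K}\ell+E_0=o(\lambda)$. A tangent vector with $|d\xi|\le\ell|d\theta|$ has an image satisfying
\[
|d\bar\xi|\le(1-\lambda/2)\ell|d\theta|,\qquad|d\bar\theta|\ge(1-\lambda/8)|d\theta|.
\]
Thus the graph transform preserves the $\ell$-Lipschitz graphs over $\theta$. Vertical distances to such graphs contract by a factor at most $1-\lambda+E_0+\ell(\fg^{-K}+E_0)\le1-\lambda/2$.

Consequently, the intersection of the iterates of $\mathbb A$ is an invariant Lipschitz circle. The normal contraction dominates the tangential one, so the circle is $C^1$ and normally hyperbolic \cite{HPS}. Its flow-out is a repelling torus $\mathcal T$ surrounding $\Gamma$. A forward orbit whose crossings all lie in $\mathbb A$ is contained in $\mathcal T$. This proves (iv).

\emph{Step 3: no other torus.} An invariant torus contains no equilibrium. It does not contain $\Gamma$ either, because the multipliers of $\Gamma$ are not real. Each of its $\omega$-limit sets contains a recurrent orbit, which is impossible in case (iii). In case (ii), each of these limit sets meets the repeller $\mathcal T$. So the torus is contained in $\mathcal T$, and hence equals it.
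\end{proof}

\section{Bifurcation of Shilnikov orbits}\label{sec:hom}

We first show that the one-dimensional invariant manifolds of $e_\pm$ split. Comparing two solutions on complex half-domains is the idea behind the Stokes constant of \cite{BCS}. Its interpretation as a lack of analyticity of a centre manifold also appears in work of K.~U.~Kristiansen. We need only a qualitative form of this idea, which we prove directly.

\subsection{Analytic centre curves}
Put $u(t)=(\om^3/a)\,v(\om t)$ and, from now on, $\e=a\de/\om^3$. Equation \eqref{ueq} becomes
\begin{equation}\label{veq}
v'''+v'=\e^2-\mu_1v'-\mu_2v''-\Big(v-\frac\om av'\Big)(v-a\om v'+\om^2v''),
\end{equation}
where $\mu=((1-a^2)\nu/\om^2,\ a\nu/\om)$. We regard $\om,\e,\mu$ as independent parameters near $(\om_0,0,0)$, with $a=\sqrt{2-\om^2}$ and $\om_0\in[0,\sqrt2)$. Note that $\om_0=0$ is allowed.

Let $\zeta=v+v''$, $Y=(v',v'')$ and $\Delta=\e^2-\zeta^2$. Then
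\[
\zeta'=\Delta+n\cdot Y,\qquad Y'=J_0Y+(0,1)\zeta',\qquad J_0(Y_1,Y_2)=(Y_2,-Y_1),
\]
where the vector $n$ is linear in $(\mu,\zeta,Y)$. A curve $Y=\Delta Z(\zeta)$ is invariant if
\[
\Delta\frac{dZ}{d\zeta}=\frac{J_0Z}{1+n\cdot Z}+(0,1)+2\zeta Z .
\]

At $\zeta=\e=\mu=0$, the right side is $J_0Z+(0,1)$. So it has a holomorphic zero $Z_0(\zeta)$, with Jacobian matrix $A(\zeta)$ close to $J_0$. The substitution $Z=Z_0+\Delta\tilde Z$ gives
\[
\Delta\frac{d\tilde Z}{d\zeta}=(A+2\zeta)\tilde Z-\frac{dZ_0}{d\zeta}+O(\Delta).
\]
Each repetition of this step adds $2\zeta$ to the matrix, modulo $\Delta$. After finitely many repetitions, we translate the zero of the affine part to the origin, diagonalize, and divide the eigenvalues by $\Delta$ with remainder. The result is
\begin{equation}\label{Veq}
\frac{dV_j}{d\zeta}=\frac{\alpha_j+\beta_j\zeta}{\Delta}\,V_j+S_j(\zeta,V),\qquad j=1,2.
\end{equation}
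Here $\alpha_j=\pm i+O(\e^2+|\mu|)$ and $\re\beta_j\ge1$. The functions $S_j$ are bounded and holomorphic for $|V|\le2$, for small $\zeta$, and in the parameters.

\begin{lemma}\label{half}
Assume either that $\e=\mu=0$ and $\om$ is complex, or that the parameters are real, with $\e>0$ and $\mu=O(\e^2)$. For a fixed small $r_0$, equation \eqref{Veq} has solutions $V^\pm$ on the half-discs
\[
D^\pm=\{|\zeta|\le r_0,\ \pm\re\zeta\ge0\},
\]
which are continuous, holomorphic in the interior, and satisfy $|V^\pm|\le1$. In the first case they are holomorphic in $\om$.
\end{lemma}

\begin{proof}
The change $\zeta\mapsto-\zeta$ preserves the form of \eqref{Veq}, so it suffices to treat $D^+$. Let $\zeta_t$ solve $d\zeta_t/dt=\Delta(\zeta_t)$ for real $t\ge0$, starting from $\zeta\in D^+$. It stays in $D^+$ and tends to $\e$, uniformly in $\zeta$. Its path is a segment or a circular arc no larger than a semicircle, so it has length at most $\pi r_0$. Moreover,
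\[
\int_0^t\zeta_{t'}\,dt'=\log\Big(\cosh\e t+\zeta\,\frac{\sinh\e t}\e\Big),
\]
which is $\log(1+\zeta t)$ if $\e=0$. This has real part at least $\e t-\log2$ and imaginary part at most $\pi/2$ in modulus. Since $\re\alpha_j=O(\e^2)$, the kernels
\[
k_j(t,\zeta)=\exp\Big(-\int_0^t(\alpha_j+\beta_j\zeta_{t'})\,dt'\Big)
\]
are uniformly bounded. Thus
\begin{equation}\label{fix}
V_j(\zeta)=-\int_0^\infty k_j(t,\zeta)\,S_j(\zeta_t,V(\zeta_t))\,\Delta(\zeta_t)\,dt
\end{equation}
is a fixed point equation for an operator of size and Lipschitz constant $O(r_0)$. It acts on the unit ball of the functions that are continuous on $D^+$ and holomorphic inside. The fixed point solves \eqref{Veq} and depends holomorphically on $\om$ in the first case.
\end{proof}

Call $\om\in[0,\sqrt2)$ \emph{exceptional} if, for $\e=\mu=0$, there is a holomorphic invariant curve $Y=\phi(\zeta)=O(\zeta^2)$ near $\zeta=0$.

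\begin{proposition}\label{pE}
The exceptional values form a closed discrete subset of $[0,\sqrt2)$ that does not contain $0$.
\end{proposition}

\begin{proof}
Let $\e=\mu=0$. We claim that $\om$ is exceptional if and only if $V^+=V^-$ at both points $\pm ir_0/2$.

If these equalities hold, then $V^+$ and $V^-$ agree on the imaginary segment, by uniqueness for \eqref{Veq}. They glue to a holomorphic solution on the disc, and this gives $\phi$. Conversely, given $\phi$, each substitution leading to \eqref{Veq} preserves holomorphy, because the right side of the equation is divisible by $\Delta$ along a holomorphic solution. We obtain a holomorphic solution with $V(0)=0$. It satisfies \eqref{fix} on small half-discs, so it equals both $V^+$ and $V^-$ near $0$. The equalities follow, again by uniqueness.

Thus the exceptional set is locally the zero set of a holomorphic map. Since $[0,\sqrt2)$ is connected, it suffices to show that $0$ is not exceptional.

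For $\om=0$, \eqref{veq} is the Michelson equation $v'''+v'+v^2=0$, where a classical positivity argument applies (compare \cite{AM}). The curve would be a graph $v'=p(v)=O(v^2)$, with $p\,(p^2/2)''+p+v^2=0$. Then $P(\xi)=p(i\xi)=\sum P_n\xi^n$ would satisfy
\[
P=\xi^2+P\,(P^2/2)''.
\]
This recursion gives $P_2=1$, $P_n\ge0$ and $P_n\ge\frac12n(n-1)P_{n-2}$ for $n\ge4$. So the series diverges.
\end{proof}

We let $\E$ be the set of the numbers $\sqrt{2-\om^2}$ with $\om$ exceptional.

\subsection{Existence of homoclinic orbits}
The last step is the geometric mechanism used in \cite{BV,DIKS,BIS}.

\begin{proposition}\label{phom}
Theorem \ref{tB} holds with this set $\E$.
\end{proposition}

\begin{proof}
Fix $a\notin\E$ and let $|\nu-\nu_1|\le\fg$. Let $W^u$ be the branch of the unstable manifold of $e_-$ that follows the axis towards $e_+$. We claim that, for small $\de$, it does not converge to $e_+$ during this first passage.

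Suppose that it does for a sequence $\de\to0$. Then it crosses $\zeta=0$ exactly once, since it stays within $o(\e)$ of the axis and $\zeta'>0$ at such crossings. On the curves defined by $V^\pm$, the flow is $\zeta'=\Delta(1+n\cdot Z)$ with $n\cdot Z$ small. So these curves are the complexified one-dimensional invariant manifolds of $e_\pm$. Hence $V^+(0)=V^-(0)$.

For $\e>0$, equation \eqref{Veq} is regular on the whole imaginary segment. Therefore $V^+$ and $V^-$ agree on it, and glue to a holomorphic solution on $|\zeta|<r_0$ that is bounded by $1$. By Montel's theorem, a subsequence converges to a holomorphic solution for $\e=\mu=0$. This contradicts $a\notin\E$ and proves the claim.

It follows that, for all these $\nu$, the branch $W^u$ leaves a neighbourhood of $e_+$ and crosses $\Sigma_+$ transversally, at a point depending continuously on $\nu$. As in Lemma \ref{shadow}, and after enlarging $\fe$ before $\gamma$ is chosen, this point has coordinate $P_+(h_*)+O(\fe)$. The two-dimensional stable manifold of $e_-$ is $C^1$-close to that of the rotationally symmetric system. It meets $\Sigma_+$ in a graph over $\theta$, with coordinate $P_-(h_*)+O(\fe)$, which also depends continuously on $\nu$.

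By Lemma \ref{disp}, $P_+(h_*)-P_-(h_*)$ has opposite signs at $\nu=\nu_1\pm\fg$, and its modulus there is $\gtrsim\fg\gg\fe$. So the point lies on the graph for some intermediate $\nu$. This gives a homoclinic orbit to $e_-$. The same argument backwards in time gives one to $e_+$.

In the time $\tau$, the real eigenvalue at $e_\pm$ is $\mp2+o(1)$, and the complex pair has real part $\pm a^2/2+o(1)$. Since $a^2/2<2$, both orbits are Shilnikov orbits. The last assertion of Theorem \ref{tB} follows from \eqref{sym} and the density of $(0,\sqrt2)\setminus\E$ in $[0,\sqrt2]$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1}
For $a=-1$ we have $\ka_0=1/8$ and $\ka_1=11/28$. Take
\[
b=1-\de+\ka\de^2,\qquad c=-1-\de-\ka\de^2,
\]
with $\ka$ fixed and $\de>0$ small. If $1/8<\ka<11/28$, there is exactly one small invariant torus, and it is attracting. If $\ka<1/8$ or $\ka>11/28$, there is none.

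\subsection{Example 2}
Take $(a,b,c)=(\e^2+\e^3,\e,\e)$ with $\e>0$ small. Here $\bar b=0$, a value excluded in \cite{CNV}. Since $H_0/(bc)=\e+O(\e^2)$, there is exactly one small periodic orbit. It is attracting, and the variance of $y$ along it is $8\e/3+O(\e^2)$.

\section{Discussion}\label{sec:dis}

In Case A, the torus bifurcation is nondegenerate for every $\bar a$, because $L>0$. The torus then persists until $\nu$ is exponentially close to the heteroclinic value $\nu_1$. By Theorem \ref{tB}, the classification of recurrent orbits in Theorem \ref{tA} cannot be extended to the whole remaining layer. In Case B, the small periodic orbit is governed by the single quantity $H_0/(bc)$, except at the point $(0,1,0)$ where the two families meet.

Two questions remain open. First, we have not proved that $\E$ is empty. This does not affect the conclusion that chaos bifurcates from every point of family A, but it does restrict the statement in which $a$ is held fixed. Second, we have not found the optimal constant $\gamma$, nor described how the torus breaks down inside the layer.

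\begin{thebibliography}{99}
\bibitem{AFGR} A. Algaba, E. Freire, E. Gamero, A. J. Rodr\'iguez-Luis, Resonances of periodic orbits in R\"ossler system in presence of a triple-zero bifurcation, \emph{Int. J. Bifurcation Chaos} 17 (2007).
\bibitem{AM} C. J. Amick, J. B. McLeod, A singular perturbation problem in needle crystals, \emph{Arch. Rational Mech. Anal.} 109 (1990).
\bibitem{BCGS} I. Baldom\'a, M. J. Capi\'nski, M. Guardia, T. M. Seara, Breakdown of heteroclinic connections in the analytic Hopf-zero singularity: rigorous computation of the Stokes constant, arXiv:2206.13840.
\bibitem{BCS} I. Baldom\'a, O. Castej\'on, T. M. Seara, Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity, \emph{J. Dynam. Differential Equations} 25 (2013).
\bibitem{BIS} I. Baldom\'a, S. Ib\'a\~nez, T. M. Seara, Hopf-zero singularities truly unfold chaos, \emph{Commun. Nonlinear Sci. Numer. Simul.} 84 (2020).
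\bibitem{Be} M. Bena\"im, Dynamics of stochastic approximation algorithms, Lecture Notes in Math. 1709, Springer, 1999.
\bibitem{BV} H. W. Broer, G. Vegter, Subordinate \v Sil'nikov bifurcations near some singularities of vector fields having low codimension, \emph{Ergodic Theory Dynam. Systems} 4 (1984).
\bibitem{CNV} M. R. C\^andido, D. D. Novaes, C. Valls, Periodic solutions and invariant torus in the R\"ossler system, \emph{Nonlinearity} 33 (2020); arXiv:1903.02398.
\bibitem{DIKS} F. Dumortier, S. Ib\'a\~nez, H. Kokubu, C. Sim\'o, About the unfolding of a Hopf-zero singularity, \emph{Discrete Contin. Dyn. Syst.} 33 (2013).
\bibitem{Ga} P. Gaspard, Local birth of homoclinic chaos, \emph{Physica D} 62 (1993).
\bibitem{vG} S. A. van Gils, A note on ``Abelian integrals and bifurcation theory'', \emph{J. Differential Equations} 59 (1985).
\bibitem{HPS} M. W. Hirsch, C. C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
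\bibitem{Ll} J. Llibre, Periodic orbits in the zero-Hopf bifurcation of the R\"ossler system, \emph{Romanian Astron. J.} 24 (2014).
\bibitem{LS} J. Llibre, W. Szumi\'nski, Zero-Hopf bifurcation, periodic orbits and $C^1$ non-integrability of the classical R\"ossler system, arXiv:2609.17336.
\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984).
\bibitem{NP} D. D. Novaes, P. C. C. R. Pereira, Normal hyperbolicity in secondary Hopf bifurcations, arXiv:2507.10721.
\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{Ro} O. E. R\"ossler, An equation for continuous chaos, \emph{Phys. Lett. A} 57 (1976).
\bibitem{Sh} L. P. Shilnikov, A case of the existence of a denumerable set of periodic motions, \emph{Soviet Math. Dokl.} 6 (1965).
\bibitem{Tr} C. Tresser, About some theorems by L. P. \v Sil'nikov, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 40 (1984).
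\bibitem{ZY} B. Zeng, P. Yu, Analysis of zero-Hopf bifurcation in two R\"ossler systems using normal form theory, \emph{Int. J. Bifurcation Chaos} 30 (2020).
\bibitem{Zg} P. Zgliczy\'nski, Computer assisted proof of chaos in the R\"ossler equations and in the H\'enon map, \emph{Nonlinearity} 10 (1997).
\bibitem{Zo} H. \.Zo{\l}\k{a}dek, On the versality of a family of symmetric vector fields in the plane, \emph{Math. USSR-Sb.} 48 (1984).
\end{thebibliography}

\end{document}
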